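# Which dual volumes determine an ellipsoid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myroshnychenko, Tatarko and Yaskin proved that a centered ellipsoid in $\mathbb R^n$ is determined by any $n$ dual volumes with nonzero orders in $(-2,n]$. We show that two of the orders may lie anywhere below this interval and, at the same time, two may lie anywhere above it. We also show that "two" cannot be replaced by "three". This classifies the determining $n$-tuples of orders for $n=2,3$. We obtain stability with the optimal exponent $1/n$. Finally, we extend the recent solution of the Gusakova–Zaporozhets conjecture on intrinsic volumes to ellipsoids in Hilbert space.

## 1. Introduction

Let $E\subset\mathbb R^n$, $n\ge2$, be an ellipsoid centered at the origin, with radial function $\rho_E$. Its dual volume of order $q\in\mathbb R$ is $\widetilde V_q(E)=\frac1n\int_{S^{n-1}}\rho_E^q$. Put
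$$\Phi_q(E)=\frac1n\int_{S^{n-1}}\frac{\rho_E^q-1}{q}\quad(q\ne0),\qquad \Phi_0(E)=\frac1n\int_{S^{n-1}}\log\rho_E .$$
For $q\neq0$, knowing $\Phi_q$ is the same as knowing $\widetilde V_q$. Call $S\subset\mathbb R$ *determining* if any two centered ellipsoids with the same $\Phi_q$ for all $q\in S$ are congruent. By invariance of domain, a determining set has at least $n$ elements.

### Previous results

Myroshnychenko, Tatarko and Yaskin [1] proved that $\{1,\dots,n\}$ is determining. More generally, they showed that a set $S$ of $n$ nonzero orders is determining in each of these cases:

- $S\subset(-2,n]$;
- $n\in S\subset(-2,n+2)$;
- $\{-2,n\}\subset S\subset(-4,n+2)$.

They indicated that the pattern continues with $-4$, $n+2$, and so on. To my knowledge these are the best previous results for dual volumes, and no non-determining set of $n$ nonzero orders was known.

Gusakova and Zaporozhets conjectured that the intrinsic volumes $V_1,\dots,V_n$ also determine an ellipsoid. This was proved for $n=3$ by Petrov and Tarasov [3], and for every finite $n$ by Myroshnychenko, Tatarko and Yaskin [2] in November 2026.

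### New results

For a finite set $S\subset\mathbb R$, let $\ell(S)$ be the first of the numbers $-2,-4,-6,\dots$ that is not in $S$. Let $h(S)$ be the first of $n,n+2,n+4,\dots$ that is not in $S$. Call $q\in S$ **low** if $q<\ell(S)$ and **high** if $q>h(S)$. The sets treated in [1] have no low and no high orders.

**Theorem 1.** *Let $S$ be a set of $n\geq2$ real numbers.*

*(a) If $S$ has at most two low orders and at most two high orders, then $S$ is determining.*

*(b) If $S$ has exactly three low orders, or exactly three high orders, then $S$ is not determining.*

The following two characterizations are immediate.

**Corollary 2.** *(i) In $\mathbb R^2$ every pair of orders is determining. In $\mathbb R^3$ a triple fails to be determining if and only if it is contained in $(-\infty,-2)$ or in $(3,\infty)$.*

*(ii) Let $n\ge3$, and let $\Sigma\subset\mathbb R$ contain at least $n-3$ points of $(-2,n)$. Then every $n$-element subset of $\Sigma$ is determining if and only if $\Sigma$ has at most two points below $-2$ and at most two points above $n$.*

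For the necessity in (ii), apply Theorem 1(b) to three points on one side together with $n-3$ points of $(-2,n)$. Theorem 1 does not decide individual sets with four or more low or high orders on one side, unless the other side has exactly three.

**Corollary 3.** *Let $S$ be as in Theorem 1(a) and let $\Lambda>1$. There is $C=C(n,S,\Lambda)$ such that centered ellipsoids $E,E'$ with ordered semiaxes $a_i,a_i'\in[\Lambda^{-1},\Lambda]$ satisfy*
$$\max_i|a_i-a_i'|\le C\max_{q\in S}|\Phi_q(E)-\Phi_q(E')|^{1/n}.$$
*The exponent $1/n$ cannot be increased.*

Our last result extends the theorem of [2]. Given $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\sum\lambda_i<\infty$, consider the Hilbert–Schmidt ellipsoid
$$E=\{(\sqrt{\lambda_i}\,x_i)_{i\geq1}:\|x\|_{\ell^2}\le1\}.$$
Its intrinsic volumes are $V_k(E)=\lim_N V_k(E_N)$, where $E_N$ is its projection onto the first $N$ coordinates.

**Theorem 4.** *Two Hilbert–Schmidt ellipsoids with the same $V_k$ for all $k\ge1$ have the same semiaxes.*

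The proof of Theorem 1 starts from the Mellin representation of [1]. At low or high orders the integrals diverge, and the sign-change argument of [1] no longer applies. We bound the zeros of the analytic continuation (Section 2) and deduce that certain Jacobian minors are positive (Section 3). A degree argument then gives global injectivity (Section 4). Section 5 proves Theorem 1(b). Section 6 proves Theorem 4 and is independent of the rest.

**Notation.** We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\Delta(x_1,\dots,x_m)=\prod_{i<j}(x_j-x_i)$. Finite sets indexing rows or columns are listed in increasing order. Empty determinants equal $1$.

## 2. A Mellin transform and its zeros

We use the following classical form of **Descartes' rule** [6, Part V, Chapter 1]. Let $g$ be a real function on $(0,\infty)$ that is continuous off a finite set, is not zero almost everywhere, and has at most $d$ sign changes. Then each of
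$$\int_0^\infty e^{-xy}g(y)\,dy,\qquad \int_0^\infty y^{x}g(y)\,dy$$
has at most $d$ zeros, counted with multiplicity, in any open interval of absolute convergence.

For $b>0$, let $\mathcal A_b$ be the space of smooth functions $F$ on $[0,\infty)$ for which $F^*(t)=t^{-b}F(1/t)$ also extends smoothly to $[0,\infty)$. Define
$$T_bF(\tau)=\frac1{\Gamma(\tau)\Gamma(b-\tau)}\int_0^\infty t^{\tau-1}F(t)\,dt,\qquad 0<\tau<b .$$
Split the integral at $1$ and subtract Taylor polynomials of $F$ and $F^*$. This shows that $T_bF$ extends to an entire function, and that it depends smoothly on any parameters on which $F$ and $F^*$ depend smoothly. It also gives the first of the identities
$$T_bF(-k)=\frac{(-1)^kF^{(k)}(0)}{\Gamma(b+k)}\quad(k=0,1,\dots),\qquad T_bF^*(\tau)=T_bF(b-\tau).\tag{1}$$
The second follows from $t\mapsto1/t$. For integers $r,s\ge0$ and $G\in\mathcal A_{b+r+s}$, the definition gives
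$$T_b(t^rG)(\tau)=(\tau)_r\,(b-\tau)_s\,T_{b+r+s}G(\tau+r).\tag{2}$$

A *weight* is a function
$$W(t)=\prod_{j=1}^N(t+w_j)^{-1/2},\qquad N\ge1,\quad 0<w_1\le\dots\le w_N .$$
We call the $w_j$ its *nodes* and $\beta=N/2$ its *exponent*. If $R$ is a polynomial and $\beta-\deg R-b$ is a nonnegative integer, then $RW\in\mathcal A_b$.

The next lemma was suggested by the results of Simon and Kwaśnicki on bell-shaped functions (see [5]). We give a direct proof.

**Lemma 5.** *Let $R\ne0$ be a real polynomial of degree $d$ with no root in $(-\infty,-w_1]$. Let $b>0$ be such that $\beta-d-b$ is a nonnegative integer. Then $T_b(RW)$ has at most $d$ zeros in $(-\infty,b)$.*

*Proof.* Write $W(t)=\pi^{-N/2}\int_{\mathbb R^N}e^{-\sum(t+w_j)y_j^2}dy$ and use polar coordinates. This shows that $W$ is the Laplace transform of
$$\omega(x)=\frac{x^{\beta-1}}{\Gamma(\beta)}\int_{S^{N-1}}e^{-x\sum w_j\theta_j^2}\,d\sigma(\theta),$$
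where $\sigma$ is the uniform probability measure. Put $g=R(d/dx)\,\omega$. Then $g(x)=O(x^{\beta-d-1})$ at $0$, and $g$ decays exponentially at infinity. Since $d<\beta$, we have $\omega^{(k)}(0+)=0$ for $k<d$, so the Laplace transform of $g$ is $RW$. By Fubini's theorem and analytic continuation,
$$\Gamma(b-\tau)\,T_b(RW)(\tau)=\int_0^\infty x^{-\tau}g(x)\,dx\qquad(\tau<b).$$
By Descartes' rule it suffices to show that $g$ has at most $d$ sign changes.

Suppose first that $N=2K$ and the nodes are distinct. Then $RW$ is holomorphic outside the $K$ segments $[-w_{2k},-w_{2k-1}]$ and vanishes at infinity. Cauchy's formula gives $R(t)W(t)=\int\psi(y)(t+y)^{-1}dy$, where
$$\psi(y)=\frac{(-1)^{k-1}}{\pi}R(-y)\prod_j|w_j-y|^{-1/2}\quad\text{on }(w_{2k-1},w_{2k}),$$
and $\psi=0$ elsewhere. Hence $g(x)=\int e^{-xy}\psi(y)\,dy$, which is entire. By the hypothesis on $R$, the function $\psi$ has exactly $K-1$ sign changes. So $g$ has at most $K-1$ real zeros. It vanishes to order at least $K-d-1$ at $0$, which leaves at most $d$ positive zeros.

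The bound on sign changes survives pointwise limits. If $N$ is even and some nodes coincide, increase them slightly to make them distinct, and pass to the limit. If $N$ is odd, multiply $W$ by $\sqrt L\,(t+L)^{-1/2}$ with $L>w_1$. This convolves $g$ with the probability density $\sqrt{L/(\pi x)}\,e^{-Lx}$. As $L\to\infty$, the convolution tends to $g$ pointwise on $(0,\infty)$. ∎

## 3. Positive determinants

Let $X=\{\tau_1<\dots<\tau_m\}$, and let $W$ be a weight whose exponent satisfies $b:=\beta-m+1>0$. Define
$$D_W(X)=\det\big[T_b(t^{j-1}W)(\tau_k)\big]_{k,j=1}^m .$$
This is continuous in the nodes. It is unchanged if each $t^{j-1}$ is replaced by a monic polynomial of the same degree. If all nodes equal $1$, then
$$T_b\big((1+t)^{j-1}W\big)(\tau)=\frac{(b-\tau)_{m-j}}{\Gamma(b+m-j)}.$$
Consequently
$$D_W(X)=\frac{\Delta(X)}{\prod_j\Gamma(b+m-j)}>0\qquad\text{when all nodes equal }1.\tag{3}$$

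**Inversion.** Let $\check W$ be the weight with nodes $1/w_j$. Then $(t^{j-1}W)^*$ is a positive multiple of $t^{m-j}\check W$. Use (1) and reverse the order of both rows and columns to get
$$D_W(X)=c\,D_{\check W}(b-X),\qquad c>0.\tag{4}$$

**Reduction.** Let $r,s\ge0$ be maximal such that $X$ contains $0,-1,\dots,1-r$ and $b,b+1,\dots,b+s-1$. Call $\tau\in X$ *low* if $\tau<-r$ and *high* if $\tau>b+s$.

Delete those $r+s$ points from $X$ and add $r$ to the others. Call the result $X'$. Its parameter is $b'=b+r+s$, and it contains neither $0$ nor $b'$. The low points of $X$ become the negative points of $X'$, and the high points become the points above $b'$. We claim that
$$D_W(X)=c\,D_W(X'),\qquad c>0.\tag{5}$$

Indeed, by (1) the rows $0,\dots,1-r$ are supported in the first $r$ columns. There they form a triangular block with nonzero diagonal, up to the order of the rows. The same holds for the rows $b,\dots,b+s-1$ and the last $s$ columns. By (2), the remaining block is the matrix of $D_W(X')$ with its rows multiplied by nonzero constants. So (5) holds with $c$ a continuous, nowhere vanishing function of the nodes. By (3), $c>0$.

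**Lemma 6.** *Let $X\subset(-\infty,b)\setminus\{0\}$. Suppose that either $X$ has at most one negative point, or $X$ has two negative points and the smallest node of $W$ is repeated. Then $D_W(X)>0$.*

*Proof.* The hypothesis is preserved when all nodes are raised to a common power in $[0,1]$. By (3) it is therefore enough to prove $D_W(X)\ne0$. Suppose instead that $T_b(RW)$ vanishes on $X$ for some real polynomial $R\ne0$ of degree at most $m-1$.

By Lemma 5, $R$ has a root $-y\le-w_1$. By Descartes' rule, $R$ has at least $|X_+|$ positive roots, where $X_+=X\cap(0,b)$. This is impossible if $|X_+|\ge m-1$. So $|X_+|=m-2$, the smallest node is repeated, and $\deg R=m-1$. Normalize $R$ to be monic.

The function $W_1=(t+w_1)W$ is a weight of exponent $\beta-1>m-2$. By linear algebra there are nonzero polynomials $R_0,R_1$ of degree at most $m-2$ such that $T_b(R_0W)$ and $T_b(R_1W_1)$ vanish on $X_+$. By Descartes' rule, any such polynomial has $m-2$ positive roots. Hence each has degree exactly $m-2$ and is unique up to a factor. Take both monic.

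By Lemma 5, these two transforms have no zeros in $(-\infty,b)$ outside $X_+$. By (1), both have sign $(-1)^m$ at $0$. Hence both have this sign on all of $(-\infty,0]$.

The polynomial $R-(t+w_1)R_1$ has degree at most $m-2$ and satisfies the conditions defining $R_0$. So it equals $cR_0$ for some $c$. Evaluating at $-y$ gives
$$c=(y-w_1)\frac{R_1(-y)}{R_0(-y)}\ge0.$$
Thus $T_b(RW)=T_b(R_1W_1)+c\,T_b(R_0W)$ has no negative zero, a contradiction. ∎

Now let $W_0$ be a weight of exponent $b-1$, and let $v_1,\dots,v_m>0$. Put
$$W^{(j)}=W_0\prod_{i\le j}(t+v_i)^{-1},\qquad F_j=(-1)^{j-1}W^{(j)},\qquad W=W^{(m)}.$$
For $i\le j$, the function $F_i$ is $(-1)^{i-1}W^{(j)}$ times a monic polynomial of degree $j-i$. So for every $j$-element set $Y$,
$$\det[T_bF_i(\tau)]_{\tau\in Y,\ i\le j}=D_{W^{(j)}}(Y).\tag{6}$$
Also, $F_j$ is the divided difference of $v\mapsto W_0/(t+v)$ at $v_1,\dots,v_j$. Therefore
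$$\det\Big[T_b\Big(\frac{W_0}{t+v_j}\Big)(\tau_k)\Big]_{k,j=1}^m=\Delta(v_1,\dots,v_m)\,D_W(X).\tag{7}$$

**Proposition 7.** *Let $W=W_0\prod_{i=1}^m(t+v_i)^{-1}$. Let $X$ be an $m$-element set with at most two low and at most two high points. If it has two low points, assume that the smallest node of $W$ is one of the $v_i$. If it has two high points, assume the same for the largest node. Then $D_W(X)>0$.*

*Proof.* By (5) we may replace $X$ by $X'$. In doing so we keep $|X'|$ of the $v_i$, including a smallest and a largest one if $|X'|\ge2$, and absorb the other factors into $W_0$. So assume $0,b\notin X$.

Each $v_i$ is a repeated node of $W$. If $X$ has no high point, the result is Lemma 6. If $X$ has no low point, it follows from Lemma 6 and (4).

In the remaining case $m\ge2$. Renumber so that $v_1$ is a smallest and $v_2$ a largest of the $v_i$. Enlarge $X$ to a set $Z$ by adding $m$ points of $(0,b)$, and consider the matrix
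$$A=[T_bF_j(\tau)]_{\tau\in Z,\ j\le m}.$$
A set $Y$ of $j\le m$ consecutive points of $Z$ cannot contain both a low and a high point. If it contains two low or two high points, then $j\ge2$, so $W^{(j)}$ satisfies the hypothesis on the nodes. By (6) and the cases already proved, every minor of $A$ formed from $j$ consecutive rows and the first $j$ columns is positive.

Fekete's lemma [7, Lemma 2.1] states the following for a matrix with $j$ columns. If all minors of order $j-1$ in the first $j-1$ columns are positive, and all minors of order $j$ with consecutive rows are positive, then all minors of order $j$ are positive. Apply it successively for $j=2,\dots,m$. All maximal minors of $A$ are then positive, and $D_W(X)$ is one of them. ∎

## 4. Uniqueness and stability

Let $u_1,\dots,u_n$ be the squared semiaxes of $E$, and write $\partial_i=\partial/\partial u_i$. By [1, Lemma 2], for $0<q<n$,
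$$\widetilde V_q(E)=\frac{2\pi^{n/2}}{n}\,T_{n/2}\Big(\prod_j(1+t/u_j)^{-1/2}\Big)\Big(\frac q2\Big).\tag{8}$$
Both sides are entire in $q$, so (8) holds for all $q$. Put
$$W_0=\prod_j(t+u_j)^{-1/2},\qquad b=\frac n2+1,\qquad \gamma=\frac{\pi^{n/2}}{2n}\sqrt{u_1\cdots u_n}.$$
Differentiating (8) for $0<q<n$ and continuing analytically, we get for all real $q$
$$u_i\partial_i\Phi_q=\gamma\,T_b\Big(\frac{W_0}{t+u_i}\Big)\Big(\frac q2+1\Big).$$

Let $L\subset\mathbb R$ and $I\subset\{1,\dots,n\}$ both have $m$ elements. Write $D(L,I)=D_W(X)$, where $X=1+L/2$ and $W=W_0\prod_{i\in I}(t+u_i)^{-1}$. By (7),
$$\det[u_i\partial_i\Phi_q]_{q\in L,\ i\in I}=\gamma^m\,\Delta(u_I)\,D(L,I),\qquad u_I=(u_i)_{i\in I}.\tag{9}$$
The low and high orders of $L$ correspond exactly to the low and high points of $X$.

These minors vanish when semiaxes coincide, so we need a version of the Gale–Nikaido theorem [8] that allows degeneracy on the boundary. The extension by projection used in its proof goes back to Mas-Colell [9].

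**Lemma 8.** *Let $\Omega=\prod_{j=1}^n[c_j,d_j]$ with $c_j<d_j$, and let $f:\mathbb R^n\to\mathbb R^n$ be $C^1$. Suppose that for every $x\in\Omega$ the principal minor of $f'(x)$ indexed by*
$$J(x)=\{j:c_j<x_j<d_j\}$$
*is positive. Then $f$ is injective on $\Omega$.*

*Proof.* Let $\Pi$ be the nearest-point projection onto $\Omega$, and put $g(z)=f(\Pi z)+z-\Pi z$. Since $g(z)-z$ is bounded, $g$ is proper and has degree $1$.

The hyperplanes $z_j=c_j$ and $z_j=d_j$ divide $\mathbb R^n$ into finitely many relatively open cells of various dimensions. On each cell, the set $J=J(\Pi z)$ and the coordinates $(\Pi z)_j$ for $j\notin J$ are constant. Freezing these coordinates, we see that $g$ agrees on the cell with a $C^1$ map of $\mathbb R^n$. At points of the cell, the Jacobian determinant of this map is the positive minor in the hypothesis. It follows that:

- every fibre of $g$ is discrete in each cell, and hence countable;
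- the image $Z$ of the lower-dimensional cells has measure zero;
- $g$ is an orientation-preserving local diffeomorphism on each full-dimensional cell.

Let $U$ be bounded and open, and let $y\in g(U)\setminus g(\partial U)$. The full-dimensional cells are dense and $g$ is open on them. So there are points $y'\in g(U)\setminus Z$ arbitrarily close to $y$. Every preimage of $y'$ has local degree $1$. Hence $\deg(g,U,y)\ge1$.

Suppose that $y$ has two distinct preimages. Choose disjoint closed balls around them whose boundaries miss the countable set $g^{-1}(y)$. Each ball contributes at least $1$ to the degree, and the rest of $\mathbb R^n$ contributes at least $0$. This contradicts $\deg g=1$. So $g$ is injective, and $g=f$ on $\Omega$. ∎

### Proof of Theorem 1(a)

Use the coordinates $x_j=\log(u_j/u_{j+1})$ for $j<n$, and $x_n=\log u_n$. Any two ellipsoids, with semiaxes listed in increasing order, lie in a box
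$$\Omega=[-M,0]^{n-1}\times[-M,M].$$
We shall find linear combinations $f_1,\dots,f_n$ of the $\Phi_q$, $q\in S$, that satisfy Lemma 8 on $\Omega$. This will prove the assertion.

*Choice of $f$.* If $S$ has two low orders, put $\delta=1$ and $S_0=\{\min S\}$. Otherwise put $\delta=0$ and $S_0=\emptyset$. List $S\setminus S_0$ as $p_1,\dots,p_{n-\delta}$ in three groups, each possibly empty:

1. $-2,-4,\dots,\ell(S)+2$;
2. $n,n+2,\dots,h(S)-2$;
3. the remaining orders, in increasing order.

Put $L_k=\{p_1,\dots,p_k\}$. Each $L_k$ has at most one low order, and each $L_k\cup S_0$ has at most two. These sets have at most two high orders, and they can have two only when $k=n-\delta$.

Choose signs $\eta_l$ so that, for every $k$, the product $\eta_1\cdots\eta_k$ is the sign of the permutation that sorts $p_1,\dots,p_k$. For $\varepsilon>0$ define
$$f_j=\sum_{l=1}^{n-\delta}\eta_l\,\varepsilon^{l}j^{\,l-1}\Phi_{p_l}\quad(\delta<j\le n),\qquad f_1=\Phi_{\min S}\ \text{ if }\delta=1 .$$

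*The principal minors.* Let $x\in\Omega$ and $J=J(x)=\{j_1<\dots<j_m\}$, with $m\geq 1$, and put $j_0=0$. We have $\partial/\partial x_j=\sum_{i\le j}u_i\partial_i$. Subtracting consecutive columns and expanding gives
$$\det\Big[\frac{\partial f_j}{\partial x_{j'}}\Big]_{j,j'\in J}=\sum_I\det[u_i\partial_if_j]_{j\in J,\ i\in I}.\tag{10}$$
The sum is over the sets $I=\{i_1<\dots<i_m\}$ with $j_{a-1}<i_a\le j_a$ for all $a$. For $a<m$ we have $x_{j_a}<0$, so $u_{i_a}<u_{i_{a+1}}$. Thus $\Delta(u_I)>0$.

Let $J'=\{j\in J:j>\delta\}$ and $k=|J'|$. Put $L=L_k$ if $J'=J$, and $L=L_k\cup S_0$ otherwise. By the Cauchy–Binet formula and (9), the term of (10) indexed by $I$ equals
$$\gamma^m\,\Delta(u_I)\,\varepsilon^{k(k+1)/2}\big(\Delta(J')\,D(L,I)+O(\varepsilon)\big).\tag{11}$$
The error is uniform on $\Omega$, because all the functions $D(\cdot,I)$ are continuous.

We check the hypotheses of Proposition 7.

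- If $L$ has two low orders, then $1\in J$. Hence $1\in I$, and $u_1$ is the smallest node.
- If $L$ has two high orders, then $k=n-\delta\ge2$, so $n-1,n\in J$. Hence $n\in I$, and $u_n$ is the largest node.

Therefore $D(L,I)>0$ on the whole compact set $\Omega$. There are finitely many pairs $(J,I)$, so one small $\varepsilon$ makes all the terms (11) positive. Lemma 8 applies. ∎

### Proof of Corollary 3

Write $\prod(t+u_i)=t^n+e_1t^{n-1}+\dots+e_n$. Formula (8) extends $\widetilde V_q$ to a smooth function of $(q,e)\in\mathbb R\times(0,\infty)^n$. By (1), this function is independent of $e$ at $q=0$. So every $\Phi_q$ extends smoothly as well.

We have $\det(\partial e/\partial u)=\pm\Delta(u)$. By (9) and continuity, the Jacobian determinant of $e\mapsto(\Phi_q)_{q\in S}$ at any ellipsoid is
$$\pm\frac{\gamma^n\,D(S,\{1,\dots,n\})}{u_1\cdots u_n}.$$
It is nonzero by Proposition 7. So the map is a local diffeomorphism at each point of the compact set of coefficient vectors under consideration. It is injective on that set by Theorem 1(a). Hence it is bi-Lipschitz there.

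By Ostrowski's theorem [10], the roots of monic polynomials of degree $n$ with bounded coefficients can be matched with error $O(|e-e'|^{1/n})$. For real roots the increasing matching is optimal. This proves the estimate.

For sharpness, take $u_i^\pm=1+\varepsilon\xi_i^\pm$, where the $\xi_i^\pm$ are the $n$ solutions of $\cos(n\arccos\xi)=\pm\frac12$. The two polynomials differ by a constant of order $\varepsilon^n$, while the semiaxes differ by order $\varepsilon$. ∎

## 5. Proof of Theorem 1(b)

An injective continuous map from a connected open subset of $\mathbb R^n$ to $\mathbb R^n$ has constant local degree. So it suffices to show that the Jacobian determinant of $(\Phi_q)_{q\in S}$ takes both signs on $\{0<u_1<\dots<u_n\}$. By (9), (3) and continuity, it suffices to find any $u\in(0,\infty)^n$ with
$$D_W(X)<0,\qquad\text{where }W=\prod_i(t+u_i)^{-3/2},\quad X=1+S/2.$$
By (5) and (4), we may replace $X$ by a set of the form
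$$\tau_1<\tau_2<\tau_3<0<\tau_4<\dots<\tau_m,\qquad 3\le m\le n,\quad b=\tfrac{3n}2-m+1\ge\tfrac52 .$$

Take $u=(\varepsilon,1,\dots,1)$ with $0<\varepsilon<1$, and put $\alpha_j=j-\frac52$ and $c_j=b+m-j$. Then $D_W(X)=\det[A_{kj}]$, where
$$A_{kj}=T_b\big((t+\varepsilon)^{j-1}W\big)(\tau_k)=\frac{(b-\tau_k)_{m-j}}{\Gamma(c_j)}\,{}_2F_1(-\alpha_j,\,c_j-\tau_k;\,c_j;\,1-\varepsilon).$$
To see this, expand
$$(t+\varepsilon)^{j-1}W=(1+t)^{-c_j}\Big(1-\frac{1-\varepsilon}{1+t}\Big)^{\alpha_j}$$
by the binomial series, integrate termwise for $0<\tau<b$, and continue analytically in $\tau$.

The classical limits of ${}_2F_1$ at $1$ [11, §15.4(ii)] give, as $\varepsilon\to0$,
$$\begin{aligned}
\varepsilon^{-\tau_k-\alpha_j}A_{kj}&\to A^-_{kj}:=\frac{\Gamma(-\tau_k-\alpha_j)}{\Gamma(-\alpha_j)\Gamma(b-\tau_k)}&&\text{if }\tau_k+\alpha_j<0,\\
\frac{A_{kj}}{\log(1/\varepsilon)}&\to\frac1{\Gamma(-\alpha_j)\Gamma(b-\tau_k)}&&\text{if }\tau_k+\alpha_j=0,\\
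A_{kj}&\to A^+_{kj}:=\frac{(b-\tau_k)_{m-j}\,\Gamma(\tau_k+\alpha_j)}{\Gamma(\frac{3n-3}2)\,\Gamma(\tau_k)}&&\text{if }\tau_k+\alpha_j>0.
\end{aligned}$$

We need the signs of two block determinants. If $\tau_l+\alpha_l<0$, then
$$D^-_l:=\det[A^-_{kj}]_{k,j\le l}\quad\text{has the sign of}\quad\prod_{j\le l}\Gamma(-\alpha_j).\tag{12}$$
Indeed, $\Gamma(-\tau_k-\alpha_j)=\Gamma(-\tau_k-\alpha_l)\,(-\tau_k-\alpha_l)_{l-j}$, and the determinant of the last factors is $\Delta(\tau_1,\dots,\tau_l)>0$.

If $l\geq2$ and $\tau_{l+1}+\alpha_{l+1}>0$, then
$$D^+_l:=\det[A^+_{kj}]_{k,j>l}\quad\text{has the sign of}\quad\prod_{k>l}\Gamma(\tau_k).\tag{13}$$
To check this, put $y_k=\tau_k+\alpha_{l+1}>0$, $C=b+\alpha_{l+1}>0$ and $N=m-l-1$. After removing row factors we are left with
$$\det\big[(y_k)_i\,(C-y_k)_{N-i}\big]_{k>l,\ 0\le i\le N}=\Delta(y)\prod_{i=0}^N(C+i)_{N-i}>0 .$$
This identity holds because the entries are polynomials of degree at most $N$, so the determinant is a constant multiple of $\Delta(y)$. The constant is found at $y=(0,-1,\dots,-N)$, where the matrix is triangular.

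Now choose $l$ and $c$ as specified below. Multiply each row $k\le l$ by $\varepsilon^{-\tau_k-c}$ and each column $j\le l$ by $\varepsilon^{c-\alpha_j}$. This does not change the sign of the determinant.

*Case $\tau_3\ne-\frac12$.* Take $l=3$ if $\tau_3<-\frac12$, and $l=2$ if $-\frac12<\tau_3<0$. Choose $c$ with
$$\max(\alpha_l,-\tau_{l+1})<c<\min(\alpha_{l+1},-\tau_l),$$
omitting the terms with index $l+1$ if $l=m$. Both off-diagonal blocks of the scaled matrix tend to zero. So its determinant tends to $D^-_lD^+_l$. By (12) and (13) this is negative: the only negative factor is $\Gamma(-\frac12)$ when $l=3$, and $\Gamma(\tau_3)$ when $l=2$.

*Case $\tau_3=-\frac12$.* Take $l=2$ and $c=\frac12$, and also divide the third row by $\log(1/\varepsilon)$. All entries converge. The off-diagonal entries of the third row tend to zero, and so do the entries with $k\le2$ and $j\ge4$. The determinant therefore tends to
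$$\frac{D^-_2\,D^+_3}{\Gamma(-\frac12)\,\Gamma(b+\frac12)}<0.$$

In every case $D_W(X)<0$ for small $\varepsilon$. ∎

**Example.** Let $n=3$, and write $\prod(1+t/u_i)=1+s_1t+s_2t^2+s_3t^3$. By (8) and (1), the dual volumes $\widetilde V_{-4},\widetilde V_{-6},\widetilde V_{-8}$ are constant multiples of the coefficients of $t^2,t^3,t^4$ in the $(-\frac12)$-th power of this polynomial. The Jacobian determinant of these coefficients with respect to $(s_1,s_2,s_3)$ is
$$\frac{24s_3+12s_1s_2-s_1^3}{128}.$$
It is positive for a ball and negative for a very flat ellipsoid of revolution.

## 6. Proof of Theorem 4

We follow the secant argument of [2]. In finite dimensions that argument uses the volume as a boundary condition at $k=n$. We replace this condition by a bound that is uniform in $k$.

If one ellipsoid has finite dimension $n$, then $V_n>0=V_{n+1}$. So the other also has dimension $n$, and [2, Theorem 1.1] applies (the case $n\le1$ is trivial). Assume from now on that all semiaxes are positive.

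Let $P(t)=\prod_i(1+\lambda_it)$ and $Q(t)=\prod_i(1+\lambda_i't)$ be the entire functions associated with the two ellipsoids. We must show that $P=Q$. Let $v_k=V_k/\kappa_k$ be the common normalized intrinsic volumes, where $\kappa_k$ is the volume of the unit ball in $\mathbb R^k$ and $v_0=1$.

For an entire function $H=\sum s_jt^j$ with positive coefficients, let $H_{<k}$ and $H_{\ge k}$ denote the corresponding parts of the series. Put
$$A_k^H=\sum_{j<k}(k-j)s_jt^j,\qquad B_k^H=\sum_{j>k}(j-k)s_jt^j,$$
$$v_k(H)=\frac12\int_0^\infty t^{-k/2-1}H^{-3/2}\big(H_{\ge k}A_k^H+H_{<k}B_k^H\big)\,dt\qquad(k\ge1).\tag{14}$$

We use two facts about the finite products $P_N=\prod_{i\le N}(1+\lambda_it)$, with the same notation.

- By [4, Theorem 1] and [2, Lemma 3.1 and its proof], $v_k(P_N)=V_k(E_N)/\kappa_k$ for $1\le k\le N$. The integrand in (14) equals
$$t^{k/2-1}P_N^{-1/2}\sum_{i\le N}\frac{\lambda_is_{k-1}^{(i)}}{1+\lambda_it},$$
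where $s^{(i)}_{k-1}$ is the elementary symmetric function of degree $k-1$ with $\lambda_i$ omitted.
- By [2, Lemma 4.2], for each $t>0$ the sequences $t^{-k/2}A_k^{P_N}/v_k(P_N)$ and $t^{-k/2}B_k^{P_N}/v_k(P_N)$ are convex in $k\in\{0,\dots,N\}$, where $v_0(P_N)=1$.

The sum in the first fact is at most $k$ times the $k$-th coefficient of $P$, and $P_N\ge P_{k+1}$ for $N>k$. Dominated convergence gives $v_k(P)=v_k$, and likewise $v_k(Q)=v_k$.

Put $H_\theta=(1-\theta)P+\theta Q$ for $\theta\in[0,1]$. Let $N\to\infty$ in the second fact and use linearity in $H$. We find that
$$k\mapsto t^{-k/2}A_k^{H_\theta}/v_k\quad\text{and}\quad k\mapsto t^{-k/2}B_k^{H_\theta}/v_k\quad\text{are convex for }k\ge0.\tag{15}$$

**Step 1: $P$ and $Q$ are comparable.** Let $c_k(H)=\inf_{t>0}H(t)/t^k$. We claim that
$$\tfrac14c_k(H)\le v_k(H)^2\le2c_k(H)\qquad(k\ge1).\tag{16}$$
Put $\xi=t^{-k}H_{\ge k}$ and $\eta=t^{-k}H_{<k}$. Then $t\xi'=t^{-k}B_k^H$ and $t\eta'=-t^{-k}A_k^H$. So $\xi$ increases, $\eta$ decreases, and $p=\xi/(\xi+\eta)$ increases from $0$ to $1$. Moreover,
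$$v_k(H)=\frac12\int_0^\infty\frac{\eta\xi'-\xi\eta'}{(\xi+\eta)^{3/2}}\,dt=\frac12\int\sqrt{\xi+\eta}\;dp .$$
Since $\xi+\eta\ge c_k(H)$, the lower bound follows.

Let $\xi+\eta$ attain its minimum at $t_*$. For $t\le t_*$ we have $\xi\le c_k(H)$, so $\xi+\eta\le c_k(H)/p$. For $t\ge t_*$ we similarly have $\xi+\eta\le c_k(H)/(1-p)$. Hence
$$v_k(H)\le\sqrt{c_k(H)}\Big(\sqrt{p(t_*)}+\sqrt{1-p(t_*)}\Big)\le\sqrt{2c_k(H)}.$$
This proves (16). It follows that $c_k(P)\le8c_k(Q)$ for $k\ge1$. This also holds for $k=0$, since $c_0(P)=c_0(Q)=1$.

Fix $t>0$, and choose $k\ge0$ such that both $P_{\le k}(t)$ and $P_{\ge k}(t)$ are at least $P(t)/2$. Use the first part for $x\le t$ and the second for $x\ge t$. This gives $P(x)/x^k\ge P(t)/(2t^k)$ for all $x>0$. Therefore
$$P(t)\le2t^kc_k(P)\le16\,t^kc_k(Q)\le16\,Q(t).$$
By symmetry $Q\le16P$, and so
$$H_\theta\ge\frac{P+Q}{17}\quad\text{on }(0,\infty).\tag{17}$$

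**Step 2: a uniformly bounded secant matrix.** Write $P=\sum p_jt^j$, $Q=\sum q_jt^j$ and $r_j=q_j-p_j$, so that $r_0=0$. For $k\ge0$ and $j\ge1$ put
$$M_{kj}=\frac1{4v_k}\int_0^1\!\!\int_0^\infty t^{j-k/2-1}H_\theta^{-3/2}\,C_{kj}\,dt\,d\theta,\qquad 
C_{kj}=\begin{cases}A_k^{H_\theta},&j\ge k,\\ B_k^{H_\theta},&j\le k.\end{cases}$$
The two choices agree when $j=k$, because
$$t^{k/2-1}H^{-3/2}(A_k^H-B_k^H)=2\big(t^{k/2}H^{-1/2}\big)'.$$
Note that $M_{0j}=0$ and $M_{1j}>0$.

The coefficients of $H_\theta$ are at most those of $P+Q$. So (14), (17) and (16) give, for $k\geq 1$,
$$\sum_jM_{kj}(p_j+q_j)\le\frac{17^{3/2}}2\,\frac{v_k(P+Q)}{v_k}\le\frac{17^{3/2}\sqrt{136}}2 .\tag{18}$$
Here we used $v_k(P+Q)^2\le2c_k(P+Q)\le34c_k(P)\le136v_k^2$.

Now form $\xi,\eta$ from $H_\theta$, and let a dot denote $\partial_\theta$. Direct differentiation gives
$$\partial_\theta\frac{\eta\xi'-\xi\eta'}{(\xi+\eta)^{3/2}}=\partial_t\frac{\eta\dot\xi-\xi\dot\eta}{(\xi+\eta)^{3/2}}+\frac{\dot\eta\,\xi'-\dot\xi\,\eta'}{2(\xi+\eta)^{3/2}} .$$
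The expression under $\partial_t$ is $O(t^{k/2})$ at $0$. By (17) it is $O(t^{k/2-1}P^{-1/2})$ at infinity. Both bounds are uniform in $\theta$ and tend to zero. Integrate over $t$ and $\theta$, using (18) to justify termwise integration. We obtain
$$\sum_jM_{kj}r_j=\frac{v_k(Q)-v_k(P)}{v_k}=0\qquad(k\geq1).\tag{19}$$
The sum also vanishes for $k=0$.

**Step 3: conclusion.** For $k\ge1$ put $G_{kj}=M_{k-1,j}-2M_{kj}+M_{k+1,j}$. By (15), $G_{kj}\ge0$ for $j\ne k$. By (19), $\sum_jG_{kj}r_j=0$.

Let $\mu_k=\sum_jM_{kj}|r_j|$. Given $k\geq 1$, choose $\sigma=\pm1$ with $\sigma r_k=|r_k|$. Then
$$\mu_{k-1}-2\mu_k+\mu_{k+1}=\sum_{j\ne k}G_{kj}\,(|r_j|-\sigma r_j)\ge0 .$$
So $(\mu_k)$ is convex with $\mu_0=0$, and hence $\mu_k\ge k\mu_1$. By (18) the sequence is bounded, which forces $\mu_1=0$. Since every $M_{1j}$ is positive, all $r_j$ vanish. Thus $P=Q$, and the zeros of this function determine the semiaxes with multiplicities. ∎
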